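\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\chase}{Chase}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Nested Convex Bodies are Chaseable at the Volume Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Nested Convex Body Chasing, convex sets $F_1\supset F_2\supset\cdots$ in a $d$-dimensional normed space $X$ are revealed one at a time. A player has to stay inside the current set and pays for the distance moved. Bansal, B\"ohm, Eli\'a\v{s}, Koumoutsos and Umboh (SODA 2018) showed that the competitive ratio is finite, and Chen, Liang and Wang (2026) found its order in the $\ell_p$ spaces.

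We determine the ratio up to a constant factor for a much larger class of norms. If $X$ has enough symmetries and nontrivial type, the ratio is $\Theta(\sqrt d\,\vr(X))$, where $\vr(X)$ is the volume ratio of $X$ and the constants depend only on the type exponent and type constant. For symmetric norms and unitarily invariant matrix norms, a mild growth condition can replace type. This gives the optimal order for all Schatten and Ky Fan norms, including the trace norm. Some hypothesis is necessary: there is a symmetric norm whose ratio exceeds the formula by a factor $\Omega(\log d)$.
\end{abstract}

\section{Introduction}

In \emph{convex body chasing}, a problem of Friedman and Linial~\cite{FL93}, a player starts at the origin of a normed space $X=(\R^d,\|\cdot\|)$. At time $t$ a convex set $F_t$ is revealed, and the player moves to a point $x_t\in F_t$. The length of the player's path is compared with that of the shortest path that visits the sets in order.

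\paragraph{Nested Convex Body Chasing.}
Bansal et al.~\cite{BBE18} studied the case $F_1\supset F_2\supset\cdots$. It models an online linear program with constraints of arbitrary signs, in which the norm is the price of changing the solution. Their main theorem gives a competitive ratio of $O(6^d(d!)^2)$ in Euclidean space. For a bound of that size the choice of norm is immaterial. The true ratio lies between $\Omega(\sqrt d)$ and $d$, and its place in this range does depend on the norm. We denote it by $R(X)$, and ask which geometric feature of $X$ it measures.

\subsection{Connections and Related Work}

\paragraph{The $\ell_p$ Spaces.}
Argue et al.~\cite{ABC19} lowered the bound of~\cite{BBE18} to $O(d\log d)$. Bubeck et al.~\cite{BKL20} determined $R(\ell_p^d)$ up to a logarithmic factor. Recently Chen, Liang and Wang~\cite{CLW26} removed that factor, proving
\[R(\ell_p^d)=\Theta\big(\max\{\sqrt d,\ d^{1-1/p}\}\big)\qquad(1\le p\le\infty).\]
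Their paper is the closest to this one, and our algorithm is built on theirs.

\paragraph{General Norms.}
Even without nesting, the ratio is $O(d)$ in Euclidean space~\cite{AGGT20} and at most $d$ in every norm~\cite{Sel20}. For non-nested requests this order is optimal in every norm~\cite{Chr26}. For nested requests, Bubeck et al.~\cite{BKL20} proved $R(X)=O(\sqrt{dD_X\log d})$, where $D_X$ is the least oscillation of a $1$-strongly convex function on the unit ball. They conjectured that this is nearly tight in general.

\paragraph{Widths and Volumes.}
When the number of requests is bounded, Gaussian perturbations give short paths inside sets of small Gaussian width~\cite{BKL20,MG26,LGD26}. Our bounds do not depend on the number of requests. Volume lower bounds of the kind that we match also play a central role in vector balancing~\cite{DNTT18} and in random partitions of normed spaces~\cite{Nao24}.

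\subsection{Our Results}

Let $B_X$ be the unit ball of $X$, and let $\mathcal E$ be its John ellipsoid, the ellipsoid of largest volume inside it. The \emph{volume ratio}~\cite{ST80} is $\vr(X)=(\vol B_X/\vol\mathcal E)^{1/d}$.

The space $X$ has \emph{enough symmetries} if only multiples of the identity commute with all its linear isometries. Symmetric norms, unitarily invariant matrix norms and mixed norms such as $\ell_p(\ell_q)$ all have this property. The space has \emph{type $p\in(1,2]$ with constant $T$} if
$\E\|\sum_k\pm x_k\|\le T(\sum_k\|x_k\|^p)^{1/p}$
for all finite families of vectors, where the signs are independent and uniform.

\begin{theorem}\label{thm:type}
Let $X$ be a $d$-dimensional normed space with enough symmetries, of type $p>1$ with constant $T$. Then
\[\tfrac15\sqrt d\,\vr(X)\ \le\ R(X)\ \le\ C(p,T)\,\sqrt d\,\vr(X).\]
The lower bound holds for every normed space.
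\end{theorem}

The second result assumes nothing about type. Let $X$ consist either of the diagonal real $n\times n$ matrices ($d=n$) or of all real $n\times n$ matrices ($d=n^2$). Let $\|x\|$ be a symmetric norm of the singular values of $x$, that is, a norm invariant under permutations and sign changes. We call such an $X$ a \emph{symmetric space of order $n$}. Write $|x|$ for the Euclidean (Frobenius) norm and $I_r$ for a diagonal projection of rank $r$, and put
\[b(r)=\max\{\|x\|:|x|\le1,\ \rank x\le r\},\qquad m(r)=\frac r{\|I_r\|},\qquad \nu(r)=b(r)\,m(r).\]

\begin{theorem}\label{thm:sym}
There are absolute constants $c,C>0$ such that every symmetric space of order $n$ satisfies
\[c\sqrt{d/n}\ \nu(n)\ \le\ R(X)\ \le\ C\sqrt{d/n}\sum_{j=0}^{\lfloor\log_2n\rfloor}(1+j)^4\,\nu(\lceil n2^{-j}\rceil).\]
In particular, suppose that $\nu(r)\le A(r/n)^\beta\nu(n)$ for all $r\le n$, where $\beta>0$. Then $R(X)$, $\sqrt{d/n}\,\nu(n)$ and $\sqrt d\,\vr(X)$ agree up to factors depending only on $A$ and $\beta$.
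\end{theorem}

Here are three consequences, all with absolute constants.
\begin{itemize}
\item For the $\ell_p$ and Schatten $p$-norms, $\nu(r)=\max\{\sqrt r,r^{1-1/p}\}$. We recover the theorem of~\cite{CLW26}. For $n\times n$ matrices we obtain the ratio $\Theta(\max\{n,n^{3/2-1/p}\})$ for all $1\le p\le\infty$.
\item For the sum of the $k$ largest singular values, $\nu(r)=r/\sqrt{\min\{r,k\}}$. The ratio is $\Theta(d/\sqrt k)$ for the top-$k$ norm of vectors and $\Theta(n^{3/2}/\sqrt k)$ for the Ky Fan norm of matrices.
\item Let $d$ be a square and $\|x\|=\max\{\|x\|_\infty,d^{-1/3}\|x\|_{3/2}\}$ on $\R^d$. Then $\nu(r)=\min\{r,(rd)^{1/3}\}$, so $R(X)=\Theta(d^{2/3})$. On the other hand, the first $\sqrt d$ coordinates span $\ell_\infty^{\sqrt d}$. Setting them to $\pm1$ one after another, with the better sign each time, raises a $1$-strongly convex function by at least $1/2$ per step. Hence $\sqrt{dD_X}=\Omega(d^{3/4})$. So the general bound of~\cite{BKL20} is off by a power of $d$ here, even without its logarithm.
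\end{itemize}

One would like the volume formula to hold for all spaces with enough symmetries. It does not.

\begin{theorem}\label{thm:gap}
For every square $d\ge4$, the norm $\max\{\|x\|_\infty,\|x\|_1/\sqrt d\}$ on $\R^d$ has $\vr(X)\le e$ and $R(X)\ge\frac12\sqrt d\,\ln(d/4)$.
\end{theorem}

The order of $R(X)$ for an arbitrary norm remains open. Our algorithms are deterministic, and we make no claim about their running time.

The upper bounds are proved in Section~\ref{sec:alg}. The algorithm of~\cite{CLW26} has a hierarchy of levels, each of which adds a random perturbation and a quadratic penalty around a lazily updated center. In that algorithm every perturbation acts on the whole point, so in a general norm each coarse level may cost as much as the Gaussian width of $B_X$. We add two ideas. First, we chase a point together with a chain of coarse approximations to it, and a coarse level perturbs only the corresponding approximation. Second, we show that these approximations can be taken from sets of geometrically decreasing width. For Theorem~\ref{thm:type} this comes from a geometric estimate (Lemma~\ref{lem:small}): any $e^k$ points of $B_X$ have at most an $O((k/d)^{\alpha})$ fraction of the Gaussian width of $B_X$, where $\alpha=\alpha(p)>0$. The lower bounds are in Section~\ref{sec:lb}.

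\section{Preliminaries}

\begin{definition}[Competitive Ratio]
An instance is a sequence $F_1\supset\cdots\supset F_N$ of nonempty closed convex sets. An online algorithm starts at $x_0=0$ and chooses $x_t\in F_t$ knowing only $F_1,\dots,F_t$. Its cost is $\sum_t\|x_t-x_{t-1}\|$, and the offline cost is $\OPT=\min_{x\in F_N}\|x\|$. We let $R(X)$ be the infimum of all $R$ for which some deterministic algorithm always pays at most $R\cdot\OPT$.
\end{definition}

We write $B_2$ for the Euclidean unit ball and $g$ for a standard Gaussian vector in $\R^d$. A bounded set $S$ has support function $h_S(y)=\sup_{x\in S}\ip yx$ and Gaussian width $w(S)=\E h_S(g)$. The second derivative of $\phi$ at $x$ in direction $v$ is $\nabla^2\phi(x)[v]$. The symbol $\lesssim$ hides an absolute constant unless we say otherwise.

We use the following standard facts; see~\cite{Pis89,Ver18}.
\begin{itemize}
\item $2/\sqrt d\le(\vol B_2)^{1/d}\le\sqrt{2\pi e/d}$, and $\E|g|\ge\sqrt{2d/\pi}$.
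\item The operator norm of an $n\times n$ standard Gaussian matrix has mean at most $2\sqrt n$ and second moment $O(n)$.
\item (Sudakov) If the points of a finite set $S$ have pairwise Euclidean distances at least $r$, then $r\sqrt{\ln|S|}\lesssim w(S)$.
\item For every norm,
\begin{equation}\label{eq:vol}
\frac{\sqrt d}{(\E\|g\|^2)^{1/2}}\ \le\ \Big(\frac{\vol B_X}{\vol B_2}\Big)^{1/d}\ \le\ \frac{w(B_X)}{\E|g|}.
\end{equation}
The left inequality is Jensen's inequality in polar coordinates, and the right one is Urysohn's inequality.
\end{itemize}

The one deep result that we need is Pisier's theorem. We state its Gaussian form, which follows from the form for Walsh expansions by the central limit theorem.

\begin{prop}[Pisier~\cite{Pis82}]\label{prop:pisier}
For $p>1$ and $T\ge 1$ there is $\kappa=\kappa(p,T)\ge1$ with the following property. Let $X$ have type $p$ with constant $T$, let $f:\R^d\to X$ be bounded and measurable, and let $\Pi_kf$ be the part of degree $k$ of its Hermite expansion. Then $(\E\|\Pi_kf(g)\|^2)^{1/2}\le\kappa^k(\E\|f(g)\|^2)^{1/2}$ for all $k$.
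\end{prop}

The next inequality is the Gaussian version of~\cite[Lemma 2.4]{CLW26}.

\begin{prop}[Smoothing]\label{prop:smooth}
Let $h:\R^d\to[0,\infty)$ have a bounded continuous gradient. Put $\mu=\E h(g)$ and $\sigma=(\E|\nabla h(g)|^2)^{1/2}$. Then $|\E\nabla h(g)|^2\le2\mu\sigma$.
\end{prop}

\begin{proof}
Fix a unit vector $v$ and let $\gamma=\ip vg$. Integration by parts gives $\E\partial_vh=\E[\gamma h]$ and $\E[\gamma^2h]=\mu+\E[\gamma\,\partial_vh]\le\mu+\sigma$. By Cauchy--Schwarz, $(\E\partial_vh)^2\le\mu(\mu+\sigma)$, which suffices if $\mu\le\sigma$. Otherwise use $|\E\nabla h|^2\le\sigma^2\le\mu\sigma$.
\end{proof}

\section{Algorithm}\label{sec:alg}

As in~\cite{BBE18}, it is enough to bound the distance traveled when all requests lie in a known ball.

\begin{lemma}[Reduction to Bounded Chasing~\cite{BBE18}]\label{lem:red}
Suppose that on all instances contained in $\rho B_X$, some algorithm travels at most $W$ after its first move. Then $R(X)\le4(W/\rho+2)$.
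\end{lemma}

\begin{proof}
Stay at the origin while it is feasible. For $k\in\mathbb Z$, let stage $k$ consist of the requests whose distance from the origin lies in $[2^{k-1},2^k)$. In this stage run a rescaled copy of the algorithm on the sets $F_t\cap2^kB_X$. Together with leaving the origin and returning to it, the stage costs at most $2^k(W/\rho+2)$. If $k^*$ is the last stage, then $\sum_{k\le k^*}2^k=2^{k^*+1}\le4\OPT$.
\end{proof}

\subsection{Bounded Chasing Algorithm}

Both upper bounds follow from the next theorem, which assumes no symmetry. In it, $z_j$ is an approximation of $x$ that becomes coarser as $j$ grows.

\begin{theorem}[Bounded Chasing Theorem]\label{thm:bounded}
Let $\|\cdot\|\le|\cdot|$ be a norm on $\R^d$. Let $K,Z_1,\dots,Z_L\subset\R^d$ be compact convex sets, and let $\phi:\R^d\to[0,\infty)$ be convex and $C^2$. Suppose that numbers $D$, $\omega_j\ge0$ and $\delta_j\in(0,1]$ satisfy the following for $1\le j\le L$.
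\begin{enumerate}[(a)]
\item For every $x\in K$ there are points $z_j\in Z_j$ such that, with $z_0=x$ and $z_{L+1}=0$,
\[\phi(x)+\sum_{j=0}^L2^{-j}|z_j-z_{j+1}|^2\le D.\]
\item The Gaussian vector can be split as $g=g_j'+g_j''$, where $\E h_{Z_j}(g_j')\le\omega_j$, $\E g_j''=0$ and $\E|g_j''|^2\le4^{-j}d$.
\item For all $x\in K$ and $v\in\R^d$ we have $\|v\|^2\le\delta_j^2\big(|v|^2+2^j\nabla^2\phi(x)[v]\big)$.
\end{enumerate}
Then there is an algorithm that, on every instance contained in $K$, travels after its first move a distance of
\[O\Big(d+D+\sum_{j=1}^Lj^3\delta_j\omega_j\Big).\]
\end{theorem}

Note that (b) always holds with $\omega_j=w(Z_j)$, and that (c) always holds with $\delta_j=1$.

\paragraph{Levels.}
We work with tuples $z=(z_0,\dots,z_L)\in(\R^d)^{L+1}$, and keep the convention $z_{L+1}=0$. A request $F_t$ becomes the \emph{lifted request} $C_t=F_t\times Z_1\times\dots\times Z_L$. The player stands at the component $z_0$, so the distance between tuples $z$ and $z'$ will always mean $\|z_0-z_0'\|$.

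The levels are $i=-L,\dots,J$, where $J=\lceil\log_2d\rceil+1$. Put $\delta_0=1$ and $j(i)=\max\{-i,0\}$, and let
\[B_iz=z_{j(i)},\qquad a_i=2^i,\qquad\eps_i=(1+|i|)^{-3/2},\qquad\lambda_i=\frac{\delta_{j(i)}}{\eps_i^2},\qquad\tau_i=\frac{\lambda_i\delta_{j(i)}}{a_i}.\]
The penalty at level $i$ is
\[Q_i(z)=\phi(z_0)+\frac12\sum_{j=0}^L2^{-j}|z_j-z_{j+1}|^2+\frac12\sum_{-L\le l<i}a_l|B_lz|^2 .\]
Its quadratic part is positive definite. At every $z$ with $z_0\in K$ we have
\begin{equation}\label{eq:hess}
\nabla^2Q_i[v]\ge\frac{a_i}4|B_iv|^2,\qquad
\nabla^2Q_i[v]\ge\frac{a_i}{4\delta_{j(i)}^2}\|v_0\|^2,\qquad
\nabla^2Q_{i+1}[v]\ge\frac{5a_i}4|B_iv|^2.
\end{equation}
Indeed, for $i=-j\le0$ the Hessian of the quadratic part is at least
$\sum_{l\le j}2^{-l}|v_l-v_{l+1}|^2+2^{-j-1}|v_{j+1}|^2$.
The reciprocals of these weights add up to less than $4/a_i$. By Cauchy--Schwarz, this Hessian is therefore at least $\frac{a_i}4\max\{|v_0|,|B_iv|\}^2$. For $i\ge1$ the same bound follows from the term $a_{i-1}|v_0|^2$. This gives the first inequality and, with (c), the second. The third follows from the first.

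\paragraph{Potentials and centers.}
Let $Y_{-L},\dots,Y_J$ be independent random vectors in $\R^d$. For $i<J$, the vector $Y_i$ is distributed as $\lambda_ig$. The last one, $Y_J$, has density proportional to $e^{-|y|}$, so $\E|Y_J|^2=d(d+1)$. For a tuple $\theta$ and a bounded random tuple $\z=\z(Y_i,\dots,Y_J)$, put
\[\Psi_i(\theta,\z)=\E\Big[\ip\theta\z+\sum_{l=i}^J\ip{Y_l}{B_l\z}-Q_i(\z)-\sum_{l=i}^{J-1}\frac{a_l}2\big|B_l\z-\E[B_l\z\mid Y_i,\dots,Y_{l-1}]\big|^2\Big].\]
For $l=i$ the conditioning is empty.

Let $C$ be a lifted request. The $C$-valued random tuples form a closed bounded convex subset of $L_2$, on which $\Psi_i(\theta,\cdot)$ is continuous and strongly concave. So there is a unique maximizer, and it depends continuously on $\theta$. We call the maximum value the \emph{potential} $\Phi_i^C(\theta)$, and the mean of the maximizer the \emph{center} $c_i^C(\theta)$. The center lies in $C$, and the potential can only decrease when $C$ shrinks.

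\begin{lemma}[Properties of the Potential]\label{lem:pot}
Let $c=c_i^C(\theta)$, and let $M$ be a seminorm such that $\nabla^2Q_i[v]\ge M(v)^2$ on $C$.
\begin{enumerate}[(i)]
\item If $C'\subset C$, then $\Phi_i^C(\theta)-\Phi_i^{C'}(\theta)\ge\frac12M\big(c-c_i^{C'}(\theta)\big)^2$.
\item For all $\eta$,
\[0\le\Phi_i^C(\theta+\eta)-\Phi_i^C(\theta)-\ip\eta c\le\sup_v\{\ip\eta v-\tfrac12M(v)^2\}.\]
In particular $\nabla\Phi_i^C=c_i^C$.
\item Let $i<J$. For $u\in\R^d$ put $\xi_u=\theta+B_i^\top(a_iu+Y_i)$ and $G^C(u)=\E\,\Phi_{i+1}^C(\xi_u)-\frac{a_i}2|u|^2$. Then
\[\Phi_i^C(\theta)-\tfrac{a_i}2|u-B_ic|^2\ \le\ G^C(u)\ \le\ \Phi_i^C(\theta).\]
Moreover, $\E\,c_{i+1}^C(\xi_u)=c$ when $u=B_ic$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functional $\Psi_i(\theta,\z)+\E Q_i(\z)$ is concave in $\z$. Strong concavity at the maximizer and Jensen's inequality therefore give
\[\Psi_i(\theta,\z)\le\Phi_i^C(\theta)-\tfrac12M(\E\z-c)^2\]
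for every $C$-valued $\z$. Taking the maximizer for $C'$ proves (i). Since $\Psi_i(\theta+\eta,\z)=\Psi_i(\theta,\z)+\ip\eta{\E\z}$, we also get (ii). The gradient formula follows by taking for $M$ a small multiple of the Euclidean norm.

For (iii), we have $Q_{i+1}(z)=Q_i(z)+\frac{a_i}2|B_iz|^2$ and $\E|B_i\z-u|^2=\E|B_i\z-\E B_i\z|^2+|u-\E B_i\z|^2$. Hence
\[\E_{Y_i}\Psi_{i+1}\big(\xi_u,\z(Y_i,\cdot)\big)-\tfrac{a_i}2|u|^2=\Psi_i(\theta,\z)-\tfrac{a_i}2|u-\E B_i\z|^2 .\]
Maximize both sides over $\z$. On the left this can be done separately for each value of $Y_i$, and the result is $G^C(u)$. The right side then gives the two inequalities. When $u=B_ic$, the only maximizer of the right side is the maximizer of $\Psi_i(\theta,\cdot)$. Comparing means gives the last assertion.
\end{proof}

\paragraph{Algorithm.}
We define procedures $\chase_i(\theta)$ by downward induction on $i$. Each receives nested lifted requests and answers with tuples. The procedure $\chase_J(\theta)$ answers $C_t$ with $c_J^{C_t}(\theta)$. For $i<J$, the procedure $\chase_i(\theta)$ works in phases, the first of which starts with its first request. The player follows the component $z_0$ of $\chase_{-L}(0)$.

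\paragraph{Description of a phase.}
Suppose that a phase of $\chase_i(\theta)$ starts with the request $C_s$. Set $u=B_ic_i^{C_s}(\theta)$. For every value of $Y_i$, start a new copy of $\chase_{i+1}(\xi_u)$, where $\xi_u$ is as in Lemma~\ref{lem:pot}(iii). A request $C_t$ with $t\ge s$ is handled in one of two ways.

\smallskip\noindent\textbf{Averaging Step.}
If $\Phi_i^{C_s}(\theta)-\Phi_i^{C_t}(\theta)<\tau_i$, pass $C_t$ to all the copies, and answer with the expectation of their answers over $Y_i$.

\smallskip\noindent\textbf{Recentering Step.}
Otherwise discard the copies and start a new phase with $C_t$.

\smallskip
By induction the answers are bounded Borel functions of $\theta$. So the expectations exist, and the algorithm is deterministic.

\paragraph{Analysis.}
We first check feasibility. We then show that keeping $u$ fixed during a phase wastes little potential, that the potential pays for the movement, and that the potential has a small range. The first three steps adapt the analysis of~\cite{CLW26} to the lifted problem.

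\begin{claim}[Feasibility]\label{clm:feas}
The answer of $\chase_i(\theta)$ to $C_t$ lies in $C_t$. Its answer to the first request $C_s$ of a phase is $c_i^{C_s}(\theta)$.
\end{claim}

\begin{proof}
At level $J$ every answer is the center of the request. For $i<J$, the first statement follows by induction and the convexity of $C_t$. The second follows by induction and the last part of Lemma~\ref{lem:pot}(iii).
\end{proof}

\begin{claim}[Old Centers]\label{clm:old}
Let $i<J$, $C'\subset C$, $u=B_ic_i^C(\theta)$ and $\Delta=\Phi_i^C(\theta)-\Phi_i^{C'}(\theta)$. If $\Delta<\tau_i$, then
\[\E\big[\Phi_{i+1}^C(\xi_u)-\Phi_{i+1}^{C'}(\xi_u)\big]\le(1+71\eps_i)\Delta .\]
\end{claim}

\begin{proof}
We omit the index $i$ from $a$, $\lambda$ and $B$. Write $Y_i=\lambda g$, let $h(g)\ge0$ be the expression inside the expectation, and let $\mu=\E h$. Put $u'=Bc_i^{C'}(\theta)$. Lemma~\ref{lem:pot}(iii) gives $G^C(u)=\Phi_i^C(\theta)$ and $G^{C'}(u')=\Phi_i^{C'}(\theta)$. Hence
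\[\mu-\Delta=G^{C'}(u')-G^{C'}(u)\le\tfrac a2|u-u'|^2\le4\Delta,\]
where the last step uses Lemma~\ref{lem:pot}(i) and \eqref{eq:hess}. Thus $\mu\le5\Delta$.

To improve this, note that $\nabla h=\lambda B\big(c_{i+1}^C(\xi_u)-c_{i+1}^{C'}(\xi_u)\big)$. Lemma~\ref{lem:pot}(i) and the third inequality in \eqref{eq:hess} give $|\nabla h|^2\le8\lambda^2h/(5a)$. So $\E|\nabla h|^2\le8\lambda^2\Delta/a$, and Proposition~\ref{prop:smooth} yields
\[|\E\nabla h|^2\le10\Delta\cdot\lambda\sqrt{8\Delta/a}.\]
Let $q=B\,\E c_{i+1}^{C'}(\xi_u)-u$. By Lemma~\ref{lem:pot}(iii), $q=-\E\nabla h/\lambda$. For $y\in\R^d$, apply Lemma~\ref{lem:pot}(ii) at level $i+1$ with $\eta=aB^\top y$ and $M(v)^2=\frac{5a}4|Bv|^2$. This gives
\[G^{C'}(u+y)-G^{C'}(u)\le a\ip yq+\tfrac{2a}5|y|^2-\tfrac a2|y|^2\le\tfrac{5a}2|q|^2 .\]
With $y=u'-u$ we obtain $\mu-\Delta\le25\sqrt8\,\Delta\sqrt{a\Delta}/\lambda$. Finally, $25\sqrt8<71$ and $\sqrt{a\tau_i}/\lambda=\eps_i$.
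\end{proof}

The \emph{loop length} of a finite sequence of tuples is the length of the path through them plus the distance from the last one back to the first.

\begin{claim}[Cost]\label{clm:cost}
On requests $C_1\supset\dots\supset C_N$, the answers of $\chase_i(\theta)$ have loop length at most $\Gamma_i\big(\Phi_i^{C_1}(\theta)-\Phi_i^{C_N}(\theta)\big)$, where the $\Gamma_i$ are bounded by an absolute constant.
\end{claim}

\begin{proof}
Put $P_i^C(\theta)=\max_{z\in C}\{\ip\theta z-Q_i(z)\}$, so that $\Phi_J^C(\theta)=\E P_J^C(\theta+B_J^\top Y_J)$. For $C'\subset C$, the difference $\Delta(\theta)=\Phi_J^C(\theta)-\Phi_J^{C'}(\theta)$ is the mean of a nonnegative function of $Y_J$. A shift by $y$ changes the density of $Y_J$ by a factor of at most $e^{|y|}$. Hence $\Delta(\theta+B_J^\top y)\le e^{|y|}\Delta(\theta)$. Letting $y\to0$ gives
\[\big|B_J\big(c_J^C(\theta)-c_J^{C'}(\theta)\big)\big|\le\Delta(\theta).\]
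Since $B_Jz=z_0$ and $\|\cdot\|\le|\cdot|$, we can take $\Gamma_J=2$.

Now let $i<J$, and let $c_1,\dots,c_k$ be the centers of the first requests of the phases. By Claim~\ref{clm:feas}, phase $l$ starts at $c_l$. By the triangle inequality, the total loop length is at most the sum of the loop lengths of the phases plus twice the length of the path $c_1,\dots,c_k$. We bound these two contributions.
\begin{itemize}
\item \emph{Within a phase.} Let $\Delta<\tau_i$ be the drop of $\Phi_i$ between the first and the last request of the phase. Loop length is a convex function of the sequence. By induction and Claim~\ref{clm:old}, the phase has loop length at most $\Gamma_{i+1}(1+71\eps_i)\Delta$.
\item \emph{Between phases.} Let $\Delta\ge\tau_i$ be the drop of $\Phi_i$ between the first requests of phases $l$ and $l+1$. By Lemma~\ref{lem:pot}(i) and \eqref{eq:hess}, the distance from $c_l$ to $c_{l+1}$ is at most $\delta_{j(i)}\sqrt{8\Delta/a_i}\le3\eps_i\Delta$.
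\end{itemize}
In each case the drops add up to at most the total drop. So we can take $\Gamma_i=(1+71\eps_i)\Gamma_{i+1}+6\eps_i$. Then $\Gamma_i+1\le3\exp(71\sum_{l\in\mathbb Z}\eps_l)$, which is finite.
\end{proof}

\begin{claim}[Range]\label{clm:range}
Every lifted request $C$ satisfies
\[-D\ \le\ \Phi_{-L}^C(0)\ \le\ O(d)+\sum_{j=1}^L(1+j)^3\delta_j\omega_j.\]
\end{claim}

\begin{proof}
For the lower bound, evaluate $\Psi_{-L}(0,\cdot)$ at a constant tuple provided by (a).

For the upper bound, we first find numbers $s_i$, for $i<J$, such that
\[\E\,\Phi_{i+1}^C(\xi+B_i^\top Y_i)\le\Phi_{i+1}^C(\xi)+s_i\qquad\text{for all }\xi .\]
If $i\ge0$, Lemma~\ref{lem:pot}(ii) and \eqref{eq:hess} allow $s_i=\lambda_i^2d/a_i=(1+i)^62^{-i}d$. If $i=-j<0$, split $Y_i=\lambda_ig_j'+\lambda_ig_j''$ as in (b). Since $B_i\nabla\Phi_{i+1}^C$ takes values in $Z_j$, the first summand raises the potential by at most $\lambda_ih_{Z_j}(g_j')$. Lemma~\ref{lem:pot}(ii) handles the second summand, which has mean zero. So we can take
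\[s_{i}=\lambda_i\omega_j+\lambda_i^24^{-j}d/a_i\le(1+j)^3\delta_j\omega_j+(1+j)^62^{-j}d .\]

At the last level, the strong convexity of $Q_J$ in \eqref{eq:hess} gives in the same way $\Phi_J^C\le P_J^C+s_J$, where $s_J=2\E|Y_J|^2/a_J\le d+1$. Completing the square shows that
\[P_{i+1}^C(\theta+a_iB_i^\top u)-\tfrac{a_i}2|u|^2\le P_i^C(\theta)\qquad\text{for all }u.\]
Since $\Phi_i^C(\theta)=\max_uG^C(u)$, induction gives $\Phi_i^C\le P_i^C+\sum_{l\ge i}s_l$. Finally, $P_{-L}^C(0)\le0$.
\end{proof}

Claims~\ref{clm:feas}, \ref{clm:cost} and~\ref{clm:range} together prove Theorem~\ref{thm:bounded}.

\subsection{Spaces of Nontrivial Type}

We now prove the upper bound of Theorem~\ref{thm:type}. In this subsection constants may depend on $p$ and $T$. Choose coordinates in which the John ellipsoid is $B_2$. Then $\|\cdot\|\le|\cdot|$. As the John ellipsoid is unique, the isometries of $X$ form a compact group of orthogonal maps. Write $w=w(B_X)$, and let $\kappa$ be as in Proposition~\ref{prop:pisier}.

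We will show that $R(X)\lesssim w$. This is enough by the following classical estimate.

\begin{lemma}\label{lem:width}
We have $w\le\kappa\sqrt d\,\vr(X)$.
\end{lemma}

\begin{proof}
Let $f(y)$ be the maximizer of $\ip y\cdot$ over $B_X$, which is unique for almost every $y$. The matrix $\E[f(g)g^\top]$ commutes with all isometries and has trace $w$. Hence $\Pi_1f(g)=(w/d)g$. Proposition~\ref{prop:pisier} gives $(w/d)(\E\|g\|^2)^{1/2}\le\kappa$. Now apply the left inequality in \eqref{eq:vol}.
\end{proof}

The main point is that a subset of $B_X$ needs exponentially many points to have width comparable with $w$. The proof uses Maurey's empirical method~\cite{Pis81}. From a small set of large width, we build a small family of points that approximate a Gaussian vector in the norm of $X$ more closely than volume allows.

\begin{lemma}[Small Sets Have Small Width]\label{lem:small}
Let $\alpha=(p-1)/(2p)$. Every finite nonempty $S\subset B_X$ satisfies
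\[w(S)\lesssim\Big(\frac{\ln(2|S|)}d\Big)^{\alpha}w .\]
\end{lemma}

\begin{proof}
Let $S'=S\cup(-S)$, and write $w(S')=\eps w$. We may assume $0<\eps\le1$. Let $f(y)$ be the maximizer of $\ip y\cdot$ over $S'$; almost everywhere it is unique and odd in $y$. Let $U$ be a Haar-distributed isometry of $X$, and put $\bar f(y)=\E_U\,Uf(U^{-1}y)$. Then $\|\bar f\|\le1$ and $\Pi_0\bar f=0$. The matrix $\E[\bar f(g)g^\top]$ commutes with all isometries and has trace $\eps w$, so $\Pi_1\bar f(g)=(\eps w/d)g$.

Put
\[\rho=\frac\eps{80\kappa^2},\qquad k=\Big\lceil\Big(\frac{80T}{\eps\rho}\Big)^{p/(p-1)}\Big\rceil\lesssim\eps^{-1/\alpha}.\]
Take copies $g_1,\dots,g_k$ of $g$ and $U_1,\dots,U_k$ of $U$, independent of each other and of $g$. Let
\[y_l=U_lf\big(U_l^{-1}(\rho g+\sqrt{1-\rho^2}\,g_l)\big),\qquad \hat y=\frac1{\rho k}\sum_{l=1}^ky_l .\]
Mehler's formula gives $\E[y_l\mid g]=\sum_{r\ge1}\rho^r\Pi_r\bar f(g)$. By Proposition~\ref{prop:pisier},
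\[\E\big\|\E[\hat y\mid g]-(\eps w/d)g\big\|\le\sum_{r\ge2}\rho^{r-1}\kappa^r\le2\rho\kappa^2=\frac\eps{40}.\]
Given $g$, the vectors $y_l$ are independent and lie in $B_X$. Symmetrization and type therefore give
\[\E\big\|\hat y-\E[\hat y\mid g]\big\|\le\frac{2Tk^{1/p}}{\rho k}\le\frac\eps{40}.\]
By Markov's inequality, with probability at least $1/2$,
\[g\in\frac d{\eps w}\,\hat y+\frac d{10w}B_X .\]
Fix $U_1,\dots,U_k$ so that this event still has probability at least $1/2$. Then $\hat y$ takes at most $|S'|^k$ values.

The Gaussian density is at most $(2\pi)^{-d/2}$. By the right inequality in \eqref{eq:vol}, each translate of $\frac d{10w}B_X$ has Gaussian measure at most
\[\Big(\frac1{\sqrt{2\pi}}\cdot\frac d{10w}\cdot\frac w{\sqrt{2d/\pi}}\cdot\sqrt{\frac{2\pi e}d}\Big)^d=\Big(\frac{\sqrt{\pi e/2}}{10}\Big)^d\le4^{-d}.\]
Hence $|S'|^k\ge4^d/2\ge2^d$. So $d\lesssim k\ln|S'|\lesssim\eps^{-1/\alpha}\ln(2|S|)$, which is the assertion.
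\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:type}]
Let $K=(d/w)B_X$, so that $w(K)=d$. Let $L=\lfloor\log_2d\rfloor$, and put
\[k_j=d2^{-j},\qquad r_j=A\sqrt d\;2^{(1/2-\alpha)j},\]
where $A=A(p,T)$ is large.

Let $1\le j\le L$, so that $k_j\ge1$. By Lemma~\ref{lem:small}, any set of at most $\lceil e^{k_j}\rceil$ points of $K$ has width $\lesssim2^{-\alpha j}d$. By Sudakov's inequality, an $r_j$-separated set of $\lceil e^{k_j}\rceil$ points has width $\gtrsim A2^{-\alpha j}d$. So for large $A$, a maximal $r_j$-separated subset $S_j$ of $K$ has fewer than $\lceil e^{k_j}\rceil$ points. Let $Z_j$ be its convex hull. Then $w(Z_j)\lesssim2^{-\alpha j}d$, and every $x\in K$ is within Euclidean distance $r_j$ of some $z_j\in Z_j$.

Lemma~\ref{lem:small} applied to two opposite points gives $|x|\lesssim d^{1-\alpha}\lesssim r_{L+1}$ for $x\in K$. Hence, with $z_0=x$ and $z_{L+1}=0$,
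\[\sum_{j=0}^L2^{-j}|z_j-z_{j+1}|^2\lesssim\sum_{j=0}^L2^{-j}r_{j+1}^2\lesssim d\sum_{j\ge0}2^{-2\alpha j}\lesssim d .\]
Apply Theorem~\ref{thm:bounded} with $\phi=0$, $\delta_j=1$ and $\omega_j=w(Z_j)$. The distance traveled is $\lesssim d+d\sum_jj^32^{-\alpha j}\lesssim d$. Since $w\ge\E|g|\gtrsim1$, Lemma~\ref{lem:red} with radius $d/w$ gives $R(X)\lesssim w$. Lemma~\ref{lem:width} completes the proof.
\end{proof}

\subsection{Symmetric Spaces}

In a symmetric space, the coarse approximations are obtained by discarding the small singular values. The sets $Z_j$ need not become narrow, as the trace norm shows. In that case the numbers $\delta_j$ may decrease instead, and $\nu$ measures the product of the two effects. The function $\phi$ and the clipping of the noise below extend those used for $\ell_1$ in~\cite{CLW26}.

Denote the singular values of $x$ by $\sigma_1\ge\dots\ge\sigma_n$. Deleting all but the first $r$ of them and then averaging over permutations does not increase the norm. Hence
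\begin{equation}\label{eq:m}
\max_{x\in B_X}(\sigma_1+\dots+\sigma_r)=m(r).
\end{equation}
In particular $m$ is nondecreasing. Also $b(n)\ge\|I_n\|/\sqrt n$, so $\nu(n)\ge\sqrt n$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sym}]
Rescaling the norm changes neither $R(X)$ nor $\nu$. So assume $b(n)=1$, which gives $\|\cdot\|\le|\cdot|$. Put
\[s=\sqrt{d/n},\qquad\rho=\frac{ns}{m(n)},\qquad K=\rho B_X,\qquad L=\lfloor\log_2n\rfloor,\qquad r_j=\lceil n2^{-j}\rceil .\]
By \eqref{eq:m}, every $x\in K$ has $\sum_k\sigma_k\le ns$. So at most $r_j$ of its singular values exceed $2^js$, and none exceeds $2^{L+1}s$. Let $Z_j$ be the ball of radius $\rho\,m(r_j)$ in the trace norm, and let
\[\phi(x)=\sum_{k=1}^nf(\sigma_k),\qquad f(t)=s\sqrt{s^2+t^2}.\]
We check the three conditions of Theorem~\ref{thm:bounded}.

\smallskip\noindent\emph{Condition (a).}
For $j\ge1$, let $z_j$ be the part of the singular value decomposition of $x$ with $\sigma_k>2^js$. Then $z_j\in Z_j$ by \eqref{eq:m}. Each singular value of $x$ occurs in exactly one difference $z_j-z_{j+1}$, and there it is at most $2^{j+1}s$. Hence
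\[\sum_j2^{-j}|z_j-z_{j+1}|^2\le2s\sum_k\sigma_k\le2d.\]
Also $\phi(x)\le s\sum_k(s+\sigma_k)\le2d$. So we can take $D=4d$.

\smallskip\noindent\emph{Condition (b).}
The support function of $Z_j$ is $\rho\,m(r_j)$ times the operator norm. For full matrices take $g_j'=g$, whose expected operator norm is at most $2s$. For diagonal matrices, where $s=1$, obtain $g_j'$ by clipping each entry of $g$ to $[-t,t]$, with $t=2\sqrt j$. A standard normal variable $\gamma$ satisfies $\E(|\gamma|-t)_+^2\le e^{-t^2/2}\le4^{-j}$, so $g_j''$ is as required. In both cases we can take
\[\omega_j=2\sqrt j\,s\rho\,m(r_j).\]

\noindent\emph{Condition (c).}
Fix $x\in K$ and let $l=\lfloor j/6\rfloor$. Let $P$ and $P'$ be the orthogonal projections onto the spans of the left and right singular vectors of $x$ with $\sigma_k\le2^ls$. They are diagonal if $x$ is. The difference $v-PvP'=(I-P)v+Pv(I-P')$ is a sum of two matrices of rank at most $r_l$. Hence
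\begin{equation}\label{eq:split}
\|v\|\le2b(r_l)|v|+|PvP'|.
\end{equation}

Write $\tilde x=\bigl(\begin{smallmatrix}0&x\\x^\top&0\end{smallmatrix}\bigr)$, and define $\tilde v$ likewise. The eigenvalues $t_1,\dots,t_{2n}$ of $\tilde x$ are the numbers $\pm\sigma_k$, so $\phi(x)=\frac12\tr f(\tilde x)$. In an eigenbasis of $\tilde x$, the standard formula for the second derivative of a trace function reads
\[\nabla^2\phi(x)[v]=\frac12\sum_{k,k'}\frac{f'(t_k)-f'(t_{k'})}{t_k-t_{k'}}\,\tilde v_{kk'}^2 ,\]
where the quotient means $f''(t_k)$ if $t_k=t_{k'}$. As $f''(t)=(1+t^2/s^2)^{-3/2}$, all terms are nonnegative, and $\phi$ is convex. Keep only the terms with $|t_k|,|t_{k'}|\le2^ls$. The corresponding spectral projection of $\tilde x$ is $P\oplus P'$, so
\[\nabla^2\phi(x)[v]\ge(1+4^l)^{-3/2}|PvP'|^2\ge\tfrac14\,2^{-j/2}|PvP'|^2 .\]
Together with \eqref{eq:split}, this gives (c) with $\delta_j=\min\{1,\ 2b(r_l)+2^{1-j/4}\}$.

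\smallskip
Now apply Theorem~\ref{thm:bounded} and Lemma~\ref{lem:red}. Since $d/\rho=s\,m(n)=s\,\nu(n)\ge1$,
\[R(X)\lesssim s\,\nu(n)+s\sum_{j=1}^Lj^{7/2}\big(b(r_{\lfloor j/6\rfloor})+2^{-j/4}\big)m(r_j)\lesssim s\sum_{l=0}^L(1+l)^4\,\nu(r_l).\]
The last step uses $m(r_j)\le m(r_{\lfloor j/6\rfloor})$ and $m(r_j)\le m(n)=\nu(n)$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

We first prove the volume bound for an arbitrary norm. As in the cube construction of Friedman and Linial~\cite{FL93}, the adversary reveals $d$ linear equations one at a time.

\begin{lemma}\label{lem:predict}
Let $S\subset\R^k$ be compact and convex. Suppose that there are functions $\pi_1,\dots,\pi_k$ such that $\sum_t|y_t-\pi_t(y_1,\dots,y_{t-1})|\le R$ for all $y\in S$. Then $\vol S\le(2R)^k/k!$.
\end{lemma}

\begin{proof}
This is clear for $k=1$. For $k>1$, the slice of $S$ at a given $y_1$ is empty unless $|y_1-\pi_1|\le R$. By induction it has volume at most $(2(R-|y_1-\pi_1|))^{k-1}/(k-1)!$. Integrate over $y_1$.
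\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:type}]
Let the John ellipsoid be $B_2$. By John's theorem, there are vectors $f_i$ of dual norm $1$ and weights $c_i>0$ with $\sum c_if_if_i^\top=I$ and $\sum c_i=d$. By the Cauchy--Binet formula, some $d$ of these vectors, say $f_1,\dots,f_d$, are the rows of a matrix $H$ with $(\det H)^2\ge d!/d^d\ge e^{-d}$.

For $y\in H(B_X)$, consider the requests
\[F_t=\{x:\ip{f_i}x=y_i\text{ for all }i\le t\},\qquad t=1,\dots,d.\]
Here $\OPT\le1$. The position $x_{t-1}$ of an algorithm depends only on $y_1,\dots,y_{t-1}$, and its next move costs at least $|y_t-\ip{f_t}{x_{t-1}}|$. If the algorithm is $R$-competitive, Lemma~\ref{lem:predict} gives
\[R\ge\frac12\big(d!\,\vol H(B_X)\big)^{1/d}\ge\frac12\cdot\frac de\cdot e^{-1/2}\cdot\frac2{\sqrt d}\vr(X)\ge\frac15\sqrt d\,\vr(X).\qedhere\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sym}]
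The isometries of a symmetric space include the signed permutations in the diagonal case, and the maps $x\mapsto UxV$ with $U,V$ orthogonal in the full case. These groups act irreducibly, so the John ellipsoid is the Euclidean ball of radius $1/b(n)$.

Let $B_{\rm op}$ be the unit ball of the operator norm. Then $(\vol B_{\rm op}/\vol B_2)^{1/d}\gtrsim\sqrt n$. In the diagonal case this holds because $B_{\rm op}$ is a cube, and in the full case it follows from the left inequality in \eqref{eq:vol}. Since $B_X\supset(m(n)/n)B_{\rm op}$, we get
\[R(X)\ \gtrsim\ \sqrt d\,\vr(X)\ \gtrsim\ \sqrt d\cdot b(n)\cdot\frac{m(n)}n\cdot\sqrt n\ =\ \sqrt{d/n}\ \nu(n).\]
Under the growth condition, the sum in the upper bound is $O_{A,\beta}(\nu(n))$, because $\lceil n2^{-j}\rceil\le2^{1-j}n$ for $j\le\log_2n$. This proves the last statement of the theorem.
\end{proof}

\paragraph{Lower bound beyond volume.}
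The final construction removes coordinates one at a time. It is the familiar harmonic lower bound for the faces of a simplex; see, for example,~\cite{LGD26}.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $k=\sqrt d$. The ball $B_X$ contains $B_2$ and is contained in the $\ell_1$ ball of radius $k$, whose volume is $(2k)^d/d!$. Hence $\vr(X)\le(2ek/d)/(2/\sqrt d)=e$.

Start with $S=\{1,\dots,d\}$, and request the affine subspace
\[F_S=\Big\{x:\ \sum_ix_i=k,\ \ x_i=0\text{ for all }i\notin S\Big\}.\]
The answer of the algorithm has a coordinate $x_i\ge k/|S|$ with $i\in S$. Delete $i$ from $S$ and request the new $F_S$. This forces a move of length at least $x_i$. Continue until $|S|=k$. At that point the indicator vector of $S$ is feasible and has norm $1$, so $\OPT\le1$. The algorithm has paid at least
\[k\sum_{r=k+1}^{k^2}\frac1r\ \ge\ k\ln\frac{k^2+1}{k+1}\ \ge\ k\ln\frac k2\ =\ \frac12\sqrt d\,\ln\frac d4.\qedhere\]
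\end{proof}

\end{document}
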